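\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A short proof that powers of graphs\\ need not be chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joining all pairs of vertices at distance at most $k$ in a graph $G$ gives its $k$th power $G^k$. Zhu asked whether, for some fixed $k$, the chromatic number and the list chromatic number agree on all $k$th powers. Kim, Kwon and Park proved that for each $k\ge2$ their difference is unbounded. We give a short, self-contained proof of their theorem, with the same parameters. Our graph is a ring of $3k$ cliques, and the proof rests on the fact that a path of length at most $k$ between cliques $k$ steps apart must advance at every step.
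\end{abstract}

\section{Introduction}

All graphs are finite and simple. The $k$th \emph{power} $G^k$ of a graph $G$ has vertex set $V(G)$, and its edges are the pairs of distinct vertices joined in $G$ by a path of length at most $k$.

We write $\chi(G)$ for the chromatic number of $G$. The \emph{list chromatic number} $\chi_l(G)$ is the least $t$ such that, whenever each vertex is given a list of at least $t$ colors, $G$ can be properly colored from these lists. If $\chi_l(G)=\chi(G)$, then $G$ is \emph{chromatic-choosable}. By $K_{q\star r}$ we mean the complete multipartite graph with $r$ parts of size $q$.

Kostochka and Woodall \cite{KW} conjectured that all squares of graphs are chromatic-choosable. Kim and Park \cite{KP} refuted this by realizing complete multipartite graphs as squares. Small counterexamples were later found by Hasanvand \cite{H}, and Noel \cite{N} recently refuted the special case of total graphs. Zhu (see \cite{KKP}) asked whether the conjecture becomes true if the square is replaced by some fixed higher power. The answer is negative.

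\begin{theorem}[Kim, Kwon and Park \cite{KKP}]\label{main}
Let $k\ge2$ and $s\ge1$ be integers. Then some connected graph $G$ satisfies
\[
\chi_l(G^k)\ \ge\ \frac{10}{9}\cdot3^{3sk-1}-1\ \ge\ 3^{3sk-1}\ =\ \chi(G^k).
\]
\end{theorem}

The proof in \cite{KKP} estimates distances in a Cayley graph by an induction and a count of components. It then takes a Cartesian product with $K_3$ and identifies an even power of the result as a lexicographic product. Independently, Kosar, Petrickova, Reiniger and Yeager \cite{KPRY} found graphs with $\chi(G^k)$ unbounded and $\chi_l(G^k)\ge c\,\chi(G^k)\log\chi(G^k)$. They subdivide an incidence graph obtained from an affine plane, bound its distances by a case analysis, and apply a theorem of Alon \cite{A}.

In this paper we prove Theorem~\ref{main} by a direct construction, which uses no algebraic or geometric structure and no outside theorem. We regard $K_{3\star r}$ as three cliques of size $r$, and link these cliques by $O(\log r)$ paths so that the $k$th power supplies exactly the required edges between them. The paths have so few vertices that the chromatic number stays close to $r$, whereas the list chromatic number is at least $(4r-1)/3$.

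Several ingredients have appeared before. The use of complete multipartite graphs comes from \cite{KP}, and \cite{KPRY} finds them as subgraphs of powers of graphs built from long paths. Cyclic arrangements of bipartite graphs occur in other coloring problems on powers; see Kang and Pirot \cite{KaPi}. Expressing $A\ne B$ by an element of $A\setminus B$ is the standard way to cover $K_{r,r}$ minus a perfect matching by few complete bipartite graphs; see de Caen, Gregory and Pullman \cite{CGP}. The lists in Lemma~\ref{list} give the easy half of Kierstead's formula $\chi_l(K_{3\star r})=\lceil(4r-1)/3\rceil$ \cite{K}. Our contribution is the construction that combines these ideas.

\section{Construction}

We first define the graph, and then prove the one lemma on distances that drives the argument.

\begin{construction}\label{con}
Let $k\ge2$, let $X$ be a finite set, and let $\F$ be a family of at least two subsets of $X$, none of which contains another. The vertex set of $G$ is the disjoint union of $3k$ \emph{levels} $V_j$, with indices taken modulo $3k$. Each level is a copy of $\F$ or of $X$:
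\[
V_j=\begin{cases}
\{A_j: A\in\F\} & \text{if } j\in\{0,k,2k\},\\
\{x_j: x\in X\} & \text{otherwise.}
\end{cases}
\]
Make each level a clique. Then, for each $j\in\{0,k,2k\}$ and each $x\in X$,
\begin{itemize}
\item add the path $x_{j+1}x_{j+2}\cdots x_{j+k-1}$ (a single vertex if $k=2$),
\item join $x_{j+1}$ to every $A_j$ with $x\in A$, and
\item join $x_{j+k-1}$ to every $B_{j+k}$ with $x\notin B$.
\end{itemize}
\end{construction}

No member of $\F$ is empty or equal to $X$. Hence every vertex of $V_j$ has a neighbor in $V_{j+1}$ when $j\not\equiv-1\pmod k$, and some vertex does when $j\equiv-1\pmod k$. In particular, $G$ is connected.

\begin{lemma}\label{dist}
Let $A,B\in\F$ and $x\in X$.
\begin{enumerate}
\item If $j\in\{0,k,2k\}$, then $A_j$ and $B_{j+k}$ are adjacent in $G^k$ if and only if $A\ne B$.
\item If $j\notin\{0,k,2k\}$, then $x_j$ and $x_{j+k}$ are not adjacent in $G^k$.
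\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of $G$ lies within a level or joins consecutive levels, and $V_{j+k}$ is $k$ steps from $V_j$ in one direction and $2k$ steps in the other. So a path of length at most $k$ from $V_j$ to $V_{j+k}$ consists of one vertex from each of $V_j,V_{j+1},\ldots,V_{j+k}$, in this order.

In (1), the paths of this kind are exactly the paths $A_j\,y_{j+1}\cdots y_{j+k-1}\,B_{j+k}$ with $y\in A\setminus B$. Such a $y$ exists if and only if $A\ne B$.

In (2), a path of this kind meets $V_0\cup V_k\cup V_{2k}$ in a single vertex $C_i$, so it has the form $x_j\cdots x_{i-1}\,C_i\,x_{i+1}\cdots x_{j+k}$. But the edge $x_{i-1}C_i$ requires $x\notin C$, and the edge $C_ix_{i+1}$ requires $x\in C$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be the graph of Construction~\ref{con}. We compute $\chi(G^k)$, bound $\chi_l(G^k)$, and then choose $X$ and $\F$.

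\begin{lemma}\label{chrom}
$\chi(G^k)=|\F|+(k-1)|X|$.
\end{lemma}

\begin{proof}
The set $Q=V_0\cup\cdots\cup V_{k-1}$ has $|\F|+(k-1)|X|$ vertices. It is a clique of $G^k$: for $0\le i\le j\le k-1$, we can go from any vertex of $V_i$ to the level $V_j$ in $j-i\le k-1$ steps, and then to any vertex of $V_j$ in at most one more. On the other hand, the $|Q|$ triples $\{v_j,v_{j+k},v_{j+2k}\}$ with $v_j\in Q$ partition $V(G)$, and they are independent in $G^k$ by Lemma~\ref{dist}.
\end{proof}

\begin{lemma}\label{list}
$\chi_l(G^k)\ge(4|\F|-1)/3$.
\end{lemma}

\begin{proof}
Put $r=|\F|$. By Lemma~\ref{dist}(1), the three cliques $V_0,V_k,V_{2k}$ induce $K_{3\star r}$ in $G^k$, with parts $\{A_0,A_k,A_{2k}\}$ for $A\in\F$. Split a set of $2r-1$ colors into three sets $S_0,S_1,S_2$, each of size at most $(2r+1)/3$. For $i=0,1,2$, give each vertex of $V_{ik}$ the list of all colors outside $S_i$. Every list has at least $(4r-4)/3$ colors.

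No color lies in all three lists, so a proper coloring from these lists uses at least two colors on each part. Different parts share no color, so $2r$ colors are needed, and there are only $2r-1$. Thus $\chi_l(G^k)\ge\chi_l(K_{3\star r})\ge(4r-4)/3+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=3sk-1\ge5$ and $X=\{1,\ldots,n\}\times\{0,1,2\}$. Then
\[
(k-1)|X|=3(k-1)n<n^2<3^{n-2},
\]
where the last inequality follows from $5^2<3^3$ and $(n+1)^2<3n^2$. The set $X$ has at least $3^n$ subsets of size $n$, since we may pick one element with each first coordinate. Let $\F$ consist of exactly $3^n-(k-1)|X|$ of these subsets. None contains another, and $|\F|>\frac89\cdot3^n$. Lemma~\ref{chrom} gives $\chi(G^k)=3^n$, and Lemma~\ref{list} gives
\[
\chi_l(G^k)>\frac{32}{27}\cdot3^n-\frac13>\frac{10}{9}\cdot3^n-1\ge3^n.\qedhere
\]
\end{proof}

\section{Remark}

Linking more than three cliques in the same way recovers the logarithmic bound of Kosar, Petrickova, Reiniger and Yeager \cite{KPRY}, without affine planes or Alon's theorem. This is not needed for Theorem~\ref{main}. The lists below are a version of the classical ones of Erd\H{o}s, Rubin and Taylor \cite{ERT}.

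\begin{prop}
For each $k\ge2$ there are graphs $H$ with $\chi(H^k)$ arbitrarily large and $\chi_l(H^k)\ge\frac1{24}\,\chi(H^k)\log_2\chi(H^k)$.
\end{prop}

\begin{proof}
Let $t$ be a large integer, $r=2^{5t}$ and $q=\binom{2t}{t}\le4^t$. Let $X=\{1,\ldots,5t\}\times\{0,1\}$, and let $\F$ consist of the $r$ subsets having one element with each first coordinate. To form $H$, take disjoint cliques $\{A_i:A\in\F\}$ for $1\le i\le q$. For all $i<j$ and $x\in X$, add a new path on $k-1$ vertices. Join its first vertex to every $A_i$ with $x\in A$, and its last vertex to every $B_j$ with $x\notin B$.

Passing from one clique to another through an added path takes $k$ edges. So, as in Lemma~\ref{dist}(1), the cliques induce $K_{q\star r}$ in $H^k$. There are at most $10tk\cdot16^t$ other vertices, and this is at most $r$ for large $t$. Hence $r\le\chi(H^k)\le2r$.

Take $2t$ disjoint sets of $r/2$ colors. In each part of $K_{q\star r}$, use as lists the $q$ different unions of $t$ of these sets. Any set of at most $t$ colors misses one of these lists, so a proper coloring needs $(t+1)r$ colors in all, and there are only $tr$. Therefore $\chi_l(H^k)>tr/2$, while $\chi(H^k)\log_2\chi(H^k)\le2r(5t+1)\le12tr$.
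\end{proof}

\end{document}
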